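# Minimax and polynomial-time estimation in finite alphabet linear models with many dependent sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear model $Y=F\omega+Z$ in which both factors are unknown and the $m$ columns of $F$, the sources, take values in a known alphabet of size $k$. For dependent sources observed in noise, the available finite-sample theory needs a sample size and a running time exponential in $m$. We remove both exponentials, assuming that $\omega$ has full row rank and that a Gram matrix of polynomials of degree $k$ in the sources is non-degenerate. The matrix $\omega$ can then be estimated in polynomial time from polynomially many rows, even if the Gaussian noise has an arbitrary unknown covariance. For white noise we determine the minimax rate up to a logarithm. It is attained as soon as the number of rows is nearly linear in the dimensions, and about $m^k$ rows suffice for consistent estimation in polynomial time. These bounds hold for every joint law of the sources in which a small fixed fraction of the entries is randomized. At low noise, $F$ is recovered exactly.

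## 1 Introduction

Consider the multivariate linear model

$$Y=F\omega+Z,\qquad F\in\mathfrak A^{n\times m},\quad \omega\in\mathbb R^{m\times M},\tag{1}$$

with Gaussian noise $Z$ and a known alphabet $\mathfrak A=\{a_1<\dots<a_k\}$. Neither the design $F$ nor the weights $\omega$ are observed. Behr and Munk [4] call (1) the multivariate finite alphabet blind separation (MABS) model. For fixed $m$ and sufficiently low noise, they show that $F$ can be recovered exactly and that $\omega$ can be estimated as well as if $F$ were known.

Their method treats the rows of $Y$ as a mixture of $k^m$ clusters, all of which must be populated. Their conditions force $n\gg k^{3m}$, and their combinatorial step costs $k^{2m}M$ operations. Yet $\omega$ has only $mM$ entries. This paper shows that the exponential cost can be avoided, without assuming that the sources are independent.

### 1.1 Notation

Throughout, $k,m\ge2$ and $p(t)=\prod_{a\in\mathfrak A}(t-a)$. Observations $y$ and source vectors $x$ are rows. We write $\|\cdot\|$ for the Euclidean norm of a vector, matrix or tensor, $\|\cdot\|_{op}$ for the operator norm, and $s_j$ for the $j$th singular value. The distance between two subspaces is the operator norm of the difference of their projectors.

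Constants $C,c>0$ depend only on $\mathfrak A$ and may change between occurrences. A single parameter $L\ge2$ will bound the noise level and the conditioning of the model. We write $a\lesssim b$ for $a\le L^Cb$. A quantity is *small* if it is at most $L^{-C}$ for a sufficiently large $C$. Running times are counted in arithmetic operations.

### 1.2 Applications

In the genetic applications of [4], the sources are genotypes of tumor clones or haplotypes. Common ancestry makes them strongly dependent, so independent component analysis (ICA) does not apply. Already for ten diploid genotypes, $k^{3m}$ exceeds $10^{14}$. Dependent sources also arise in overlapping clustering and as hidden units of Gaussian–Bernoulli Boltzmann machines [9]. Unequal sequencing depths, or interference between antennas, lead to noise with unknown covariance.

### 1.3 Identifiability and perturbation stability

We replace the requirement that all $k^m$ patterns occur by a condition on polynomials of degree $k$. It holds with constants free of $m$ if an arbitrary random vector in $\mathfrak A^m$ has each entry redrawn with a small fixed probability. Under this condition, an affine function of the sources whose values are close to the alphabet must be close to a single source (Theorem 2.3).

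### 1.4 Estimating $\omega$ and $F$

Suppose that $M=m$, and let $w_1,\dots,w_m$ be the columns of $\omega^{-1}$. The polynomials $p(yw_i)$ vanish at every noiseless observation. If the noise has covariance $\Sigma$, their role is taken by the differential operators

$$p(D_{w_i}),\qquad D_w=yw-w^\top\Sigma\nabla .\tag{2}$$

We show that these span all operators of degree $k$ that annihilate the law of a row of $Y$. Moreover, the span is stably determined by moments whose order does not depend on $m$. It can therefore be computed by linear algebra, without knowing $\Sigma$ or the law of the sources. For white noise, a more economical version of this idea is combined with a bounded criterion that gives the optimal rate.

### 1.5 Theory

The table summarizes Theorems 4.2 and 4.4. The error is the average squared error of a row of $\omega$. In the first three lines $L$ is fixed and logarithms are omitted.

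| Noise | Rows needed | Error | Time |
|---|---|---|---|
| white, unknown variance | $M$ | $M/n$ (minimax) | exponential |
| white, unknown variance | $M+m^k$ | $(M+m^k)/n$ | polynomial |
| white, unknown variance | $M+m^{k+1}$ | $M/n$ (minimax) | polynomial |
| unknown covariance | $(LM)^C$ | $(LM)^C/n$ | $nM^C$ |

None of these results requires $F$ to be recoverable. When the noise is low enough, $F$ is recovered exactly (Corollary 4.3).

### 1.6 Related work

Identifiability in (1) was characterized in [3], and the statistical theory for fixed $m$ is in [4]. The closest other work is that of Jaffe, Weiss, Carmi, Kluger and Nadler [9]. They treat dependent binary sources, full rank weights and white noise of any level, and obtain an $O_P(n^{-1/2})$ error for fixed $m$. Their running time is in general exponential in $m$, and they note that the problem is believed to be computationally hard. The noiseless algorithm of [16] is also exponential. General methods for Gaussian mixtures [14] would have to handle $k^m$ components.

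For independent sources, polynomial-time estimation under unknown Gaussian noise is due to Arora, Ge, Moitra and Sachdeva [1]. Auddy and Yuan [2] show that ICA with nonzero kurtosis needs about $m$ observations, and about $m^2$ for low-degree algorithms. For binary alphabets our upper bounds have the same two exponents, with no independence assumption.

Several ingredients come from earlier work. Linearizing the binary constraint goes back to van der Veen [18], who also studied a noise correction asymptotically [19]. Kueng and Tropp [10] give a polynomial-time noiseless binary factorization under Schur independence, which is closely related to our condition for $k=2$. Alphabet polynomials were used as a criterion in [8], and Diakonikolas and Kane [6] extract nearly vanishing polynomials from moments. Our variance estimate adapts Lindsay's [12]. Theorem 2.3 is in the spirit of the Friedgut–Kalai–Naor theorem [7]. Lemma 3.1 uses Jennrich's algorithm [11] and the spectral constraints and random contractions of [13, 15]. First-order Gaussian integration by parts has been used to find non-Gaussian subspaces [5] and, together with vanishing polynomials, to learn truncated Gaussians [20].

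### 1.7 Organization of the paper

Section 2 states the assumptions and the stability theorem. Section 3 defines the estimators, and Section 4 gives their rates. Section 5 discusses limitations. The proofs are in Section 6.

## 2 Model assumptions and identifiability

The rows of $F$ are independent copies of a vector $X$ with unknown law $\mu$ on $\mathfrak A^m$. The rows $Z_j$ of $Z$ are independent $N(0,\Sigma)$ vectors, independent of $F$, with $\|\Sigma\|_{op}\le L^2$. The noise is *white* if $\Sigma=\sigma^2I$.

Call a polynomial on $\mathbb R^m$ *reduced* if it has total degree at most $k$ and degree at most $k-1$ in each variable.

**Definition 2.1.** A law on $\mathfrak A^m$ is *$L$-regular* if, for all reduced $f$ and all $z\in\mathbb R^m$,

$$E\|\nabla f(X)\|^2\le L^2\,Ef(X)^2,\tag{3}$$

$$E|(X-EX)z|^{4k}\le (L\|z\|)^{4k}.\tag{4}$$

Let $\mathcal D_L$ be the set of all mixtures of $L$-regular laws.

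Every $\mu\in\mathcal D_L$ satisfies (3). It need not satisfy (4), and its covariance may have eigenvalues of order $m$.

**Proposition 2.2.** *We have $\mu\in\mathcal D_L$ in each of the following cases.*

*(a) Given some hidden variable, the sources are independent and take each letter with probability at least $\lambda$. Here $L=C\lambda^{-1/2}$.*

*(b) Given all other sources, each source takes each letter with probability at least $\lambda$. Here $L=C(m/\lambda)^{1/2}$.*

*(c) The Gram matrix of the reduced monomials in $L^2(\mu)$ has smallest eigenvalue at least $\lambda$. Here $L=m^C\lambda^{-1/2}$.*

*(d) Each vector with at most $k$ entries different from $a_1$ has probability at least $\lambda$. Here $L=m^C\lambda^{-1/2}$.*

*Conversely, every $\mu\in\mathcal D_L$ satisfies (c) with $\lambda=(Lm)^{-C}$.*

Case (a) includes any random vector whose entries are independently redrawn, uniformly from $\mathfrak A$, with probability $k\lambda$. Case (b) includes Markov random fields with bounded local fields. Case (d) involves only polynomially many patterns.

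Let $\Omega_L$ be the set of $m\times M$ matrices with $L^{-1}\le s_m(\omega)\le s_1(\omega)\le L$. In particular $M\ge m$. The data may be rescaled before this condition is imposed. Our parameter space is $\mathcal N_L=\mathcal D_L\times\Omega_L$, and the loss is

$$d^2(\hat\omega,\omega)=\min_\Pi \frac1m\|\hat\omega-\Pi\omega\|^2,$$

where $\Pi$ ranges over signed permutation matrices. For nonnegative weights, as in [4], there is no sign ambiguity.

Let $\mathcal S$ consist of the coordinate functions $x_i$. If $\mathfrak A$ is symmetric, meaning $\mathfrak A=a_1+a_k-\mathfrak A$, include also their *reflections* $a_1+a_k-x_i$. For affine functions of $x$ put

$$\rho(\ell,\ell')^2=\|\nabla\ell-\nabla\ell'\|^2+E\min\{1,(\ell(X)-\ell'(X))^2\}.$$

**Theorem 2.3 (Stability).** *Let $\mu\in\mathcal D_L$, and let $\ell$ be affine with $L^{-3}\le\|\nabla\ell\|\le L^3$. Then some $\ell^*\in\mathcal S$ satisfies*

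$$\rho(\ell,\ell^*)^2\lesssim E\min\{1,\operatorname{dist}(\ell(X),\mathfrak A)^2\}.$$

**Remark 2.4 (The rank assumption).** In [4], the map $x\mapsto x\omega$ only has to separate the points of $\mathfrak A^m$. This alone does not allow exact recovery from polynomially many rows. Take uniform sources on $\{0,1\}^m$, $M=1$, $Z=0$ and $N=2^{m-2}$. Compare the weights

$$(1,2,4,\dots,N/2,\,N,\,2N+3)\quad\text{and}\quad(1,2,4,\dots,N/2,\,N+1,\,2N+2).$$

Both have distinct subset sums, and the two laws of a row differ by $2^{1-m}$ in total variation. Yet a common observation that decodes to $x$ under the first has first source $x_1+x_{m-1}+x_m \bmod 2$ under the second.

## 3 A two-step estimation procedure

Sections 3.1 and 3.2 concern white noise. They use $m$ and $L$, but not $\sigma$ or $\mu$. Split the rows into three equal parts. As only constants are affected, we denote the size of each part by $n$.

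Let $\hat S\in\mathbb R^{M\times m}$ contain the leading right singular vectors of the first part. Multiply the other two parts by $\hat S$ and replace $L$ by $2L$. This reduces the problem to $M=m$. The final estimate is multiplied by $\hat S^\top$.

For $M=m$, we identify a function $\ell(y)$ with $x\mapsto\ell(x\omega)$. Thus $x_i=yw_i$, where $w_i$ is the $i$th column of $\omega^{-1}$. A *candidate* is a function $\ell(y)=yw+b$ whose slope satisfies $1/(2L)\le\|w\|\le2L$.

To score candidates, let $\operatorname{sinc}t=\sin(t)/t$ and

$$\psi(t)=\prod_{a\in\mathfrak A}\Big(1-\operatorname{sinc}\frac{t-a}{L^2}\Big)=\int e^{\mathrm i\theta t}\,\pi(d\theta).$$

The signed measure $\pi$ has total variation at most $2^k$ and is supported in $[-k/L^2,k/L^2]$. For a trial variance $s$ in $\mathcal G=n^{-1}\mathbb Z\cap[0,2L^2]$, define

$$\psi_v(t)=\int e^{\mathrm i\theta t+v\theta^2/2}\,\pi(d\theta),\qquad \hat R_s(\ell)=\frac1n\sum_{j=1}^n\psi_{s\|w\|^2}(\ell(Y_j)).$$

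### 3.1 First step: a list of candidates

The *grid list* consists of all candidates with $b=0$ and $w\in n^{-2}\mathbb Z^m$. It has exponential size. The *algebraic list* has polynomial size and relies on the following lemma. Write $v_i=w_i/\|w_i\|$ and $U=\operatorname{span}\{v_i^{\otimes k}:i\le m\}$.

**Lemma 3.1.** *Let $n\ge Lm$ and $\epsilon\ge1/n$. Suppose we are given an $m$-dimensional subspace $\hat U$ within distance $\epsilon$ of $U$.*

*(a) If $\epsilon$ is small, one can compute in time $n^Cm^{L^C}$ a list of unit vectors that, with probability at least $1-1/n$, contains a vector within $L^C\epsilon$ of $v_i$ or $-v_i$ for every $i$.*

*(b) If $\epsilon\le(Lm)^{-C}$, such a list with exactly $m$ members can be computed in time $m^C\log n$, with success probability at least $0.99$.*

Let $\mathcal P$ be the space of polynomials in $y$ of degree at most $k$. Let $\Lambda f=\nabla^kf/k!$ be the leading tensor of $f\in\mathcal P$. For a polynomial $g$ put $\mathcal H_sg(y)=Eg(y+\mathrm i\sqrt s\,\xi)$, with $\xi$ standard normal. On the second part of the data, define the quadratic forms

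$$\hat Q(f)=\frac1n\sum_j\mathcal H_s(f^2)(Y_j),\qquad \hat N(f)=\frac1n\sum_j\sum_{r=0}^k\mathcal H_s(\|\nabla^rf\|^2)(Y_j).$$

For each $s\in\mathcal G$ do the following, skipping any operation that is undefined.

1. Let $\hat V\subset\mathcal P$ be spanned by the $m$ generalized eigenvectors of $(\hat Q,\hat N)$ with smallest eigenvalues.
2. Apply Lemma 3.1(a) to $\hat U=\Lambda\hat V$. If $n\ge(Lm)^C$, use $C\log n$ independent runs of (b) instead. For each output $v$, take $f\in\hat V$ such that $\Lambda f$ is the projection of $v^{\otimes k}$ onto $\hat U$.
3. List the affine functions $\bar a+t\,\partial_v^{k-1}f$ for $t\in n^{-1}\mathbb Z\cap[-n,n]$, where $\bar a$ is the average letter.
4. From each of these, run $n^2$ steps of projected gradient descent on $\hat R_s$ with step size $1/n$, and list the endpoint too. Use the norm $\|\ell\|_\circ^2=b^2+m\log n\,\|w\|^2$ and the ball of a small radius $r_0=L^{-C}$ around the starting point.

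Finally, discard all listed functions that are not candidates.

### 3.2 Second step: selection

Given a list $\mathcal L$, compute $\hat R_s$ on the third part of the data. Put $\eta=\sqrt{\log(n|\mathcal L|)/n}$, and let $C_0$ be a sufficiently large constant.

1. Let $\hat s$ be the smallest $s\in\mathcal G$ with $\min_{\ell\in\mathcal L}\hat R_s(\ell)<-C_0\eta$.
2. For $i=1,\dots,m$, let $\hat\ell_i$ minimize $\hat R_{\hat s}$ over the remaining list, and let $\hat w_i$ be its slope. Delete all candidates with slope within $1/(2L)$ of $\pm\hat w_i$.
3. Clip the singular values of $(\hat w_1,\dots,\hat w_m)$ to $[1/L,L]$, and let $\hat\omega$ be the inverse of the result.

According to the list used, we call $\hat\omega$ the *grid estimator* or the *algebraic estimator*.

### 3.3 Unknown noise covariance

Here neither sample splitting nor knowledge of $L$ is needed. Let $\mathcal W_r$ be the space of differential operators $P=\sum_\alpha f_\alpha(y)\partial^\alpha$ with polynomial coefficients and $\deg f_\alpha+|\alpha|\le r$. Equip it with the Euclidean norm of the coefficients. Define the linear map

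$$\Phi_r(P)=\big(E\,(Pq)(Y_1)\big)_q,$$

where $q$ ranges over monomials of degree at most $2k^2$. Let $\hat\Phi_r$ be its sample version.

1. Take the $M-m$ lowest right singular vectors of $\hat\Phi_1$, and the slopes of their coefficients $f_0$. Let $\hat S$ be an orthonormal basis of the orthogonal complement of these slopes.
2. For the data $Y\hat S$, let $\hat V$ be spanned by the $m$ lowest right singular vectors of $\hat\Phi_k$. Put $\Lambda P=\Lambda f_0$, and apply Lemma 3.1(b) to $\hat U=\Lambda\hat V$.
3. For each output $v$, take $P\in\hat V$ such that $\Lambda P$ is the projection of $v^{\otimes k}$ onto $\hat U$. Let $c_1,c_2$ be the coefficients of $t^{k-1},t^{k-2}$ in $f_0(tv^\top)$. Let $c_3$ be the coefficient of $t^{k-1}$ in $\sum_{|\alpha|=1}v^\alpha f_\alpha(tv^\top)$. Set

$$\hat w=\Big(\frac{\sum_{a<a'}(a-a')^2}{(k-1)c_1^2-2kc_2+k(k-1)c_3}\Big)^{1/2}v.\tag{5}$$

The *operator estimator* is $\hat\omega=(\hat w_1,\dots,\hat w_m)^{-1}\hat S^\top$.

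## 4 Estimation rates

### 4.1 Lower bound

The benchmark is the usual rate for a known design.

**Theorem 4.1.** *Let the noise be white with $\sigma>0$, let $n\ge C\sigma^2M$, and fix any $\mu$. For every estimator, even one that knows $F$ and $\sigma$,*

$$\sup_{\omega\in\Omega_L}P\big(d^2(\hat\omega,\omega)\ge c\,\sigma^2M/n\big)\ge1/2.$$

### 4.2 Upper bounds

**Theorem 4.2 (White noise).** *Let $(\mu,\omega)\in\mathcal N_L$, and let the noise be white with unknown $\sigma\le L$. Each of the following holds with probability at least $1-C/n$.*

*(a) If $n\ge L^C(M+m\log n)$, the grid estimator satisfies*

$$d^2(\hat\omega,\omega)\lesssim\frac{M+m\log n}{n}.\tag{6}$$

*(b) If $n\ge L^C(M+m^k\log^{k+1}n)$, the algebraic estimator satisfies*

$$d^2(\hat\omega,\omega)\lesssim\frac{M+m^k\log^{k+1}n}{n}.$$

*(c) If $n\ge L^C(M+m^{k+1}\log^{k+2}n)$, the algebraic estimator satisfies (6).*

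*The algebraic estimator runs in time $n^Cm^{L^C}$, and in time $n^C$ if also $n\ge(Lm)^C$.*

For fixed $L$ and $\sigma>0$, the bound (6) matches Theorem 4.1 up to a logarithm. It matches up to a constant when $M\ge m\log n$.

For exact recovery, let $B\ge1$ satisfy $P(|(X-EX)z|>Bt\|z\|)\le2e^{-t^2}$ for all $z$ and all $t>0$. One can always take $B=C\sqrt m$, and $B=C$ for independent sources.

**Corollary 4.3 (Exact recovery).** *In the setting of Theorem 4.2, let $\sigma\sqrt{\log n}\le c\,s_m(\omega)$. Use the grid list with $n\ge L^C(M+B^2m\log^2n)$, or the algebraic list with $n\ge L^C(M+B^2m^k\log^{k+2}n)$. With probability at least $1-C/n$, one then recovers $F$ exactly, up to permuting its columns and, for symmetric alphabets, reflecting them. Least squares on the recovered design and an intercept gives, up to a signed permutation,*

$$\max_i\|\hat\omega_{i\cdot}-\omega_{i\cdot}\|^2\le CL^2\sigma^2\,\frac{M+\log n}{n}.$$

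For $M\ge\log n$ this is the rate of [4], with a factor of at least $k^m$ replaced by $CL^2$.

**Theorem 4.4 (Unknown covariance).** *Let $(\mu,\omega)\in\mathcal N_L$. Let $\Sigma$ be unknown and possibly singular, with $\|\Sigma\|_{op}\le L^2$. If $n\ge(LM)^C$, the operator estimator runs in time $nM^C$ and satisfies*

$$d^2(\hat\omega,\omega)\le (LM)^C/n$$

*with probability at least $0.9$. The same holds for a non-random design $F$ whose empirical row distribution lies in $\mathcal D_L$.*

By Proposition 2.2, the only requirement on the sources in Theorem 4.4 is an inverse polynomial lower bound on the Gram matrix of the reduced monomials.

## 5 Conclusion and discussion

A finite alphabet can replace independence in blind separation, both statistically and computationally. The law of the sources has up to $k^m-1$ free parameters, but it never has to be estimated. For white noise and fixed $L$, not knowing the design costs at most a logarithm in the minimax rate.

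Three questions remain. First, we prove no computational lower bound, so we do not claim that $m^k$ rows are necessary for polynomial time. Second, the exponent in Theorem 4.4 is not optimized, and we do not know whether nearly linear sample size suffices when $\Sigma$ is unknown. Third, rank-deficient weights are covered by [4] for fixed $m$ but not here. By Remark 2.4, they will need a quantitative separation condition.

## 6 Proofs

We use the Davis–Kahan and Wedin perturbation bounds, and the following standard facts.

*Bernstein's inequality* [17, Theorem 6.1.1]. Take $n$ i.i.d. positive semidefinite matrices of dimension at most $n^C$, with operator norm at most $b$ and mean of operator norm at most $a$. With probability at least $1-n^{-2}$, their average deviates from its mean by at most $C(\sqrt{ab\log n/n}+b\log n/n)$. For vectors of norm at most $b$ and mean squared norm at most $a$, the bound is $C(\sqrt{a\log n/n}+b\log n/n)$.

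*Gaussian series* [17, Theorem 4.1.1]. If $T_l$ are $d_1\times d_2$ matrices with $\|\sum T_lT_l^\top\|_{op},\|\sum T_l^\top T_l\|_{op}\le a$ and $g$ is standard normal, then $E\|\sum g_lT_l\|_{op}\le\sqrt{2a\log(d_1+d_2)}$.

*Schur's inequality.* For positive semidefinite $A,A'$, the eigenvalues of the entrywise product $A\circ A'$ lie between $\lambda_{\min}(A)\min_iA'_{ii}$ and $\lambda_{\max}(A)\max_iA'_{ii}$.

We apply Bernstein's inequality after truncating to $\|Z_j\|^2\le CL^2m\log n$, which fails with probability at most $n^{-4k}$. Our summands have norm $\lesssim(m+\|Z_j\|^2)^k$. By Cauchy–Schwarz, truncation changes their means by $\lesssim n^{-2}$, which is negligible.

Two elementary bounds are used repeatedly. For $M=m$ and $f\in\mathcal P$, put

$$Q(f)=Ef(X\omega)^2,\qquad N(f)=\sum_{r=0}^kE\|\nabla^rf(X\omega)\|^2.$$

Derivatives of reduced polynomials are reduced. Iterating (3) therefore gives

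$$N(f)\lesssim Q(f)\quad\text{if $f$ is reduced as a polynomial in $x$.}\tag{7}$$

Expanding around $X\omega$, which has norm $\lesssim\sqrt m$, and averaging gives

$$\|\nabla^rf(y)\|\lesssim(\sqrt m+\|y\|)^{k-r}N(f)^{1/2}\qquad(f\in\mathcal P,\ y\in\mathbb C^m).\tag{8}$$

### Proof of Proposition 2.2

If $g$ is a univariate polynomial of degree less than $k$, then $g'$ is a linear function of the differences $g(a)-g(a')$. Hence $Eg'(\xi)^2\le C\lambda^{-1}\operatorname{Var}g(\xi)$ whenever $\xi$ takes each letter with probability at least $\lambda$. In case (b), and for each product component in case (a), this gives

$$E\|\nabla f\|^2\le C\lambda^{-1}\sum_iE\operatorname{Var}(f\mid X_l,\ l\ne i).$$

The sum is always at most $mEf^2$. For a product law it is at most $kEf^2$, because the Hoeffding decomposition of $f$ has order at most $k$. Condition (4) holds with $L=C$ for product laws, by Hoeffding's inequality, and with $L=C\sqrt m$ for all laws. This proves (a) and (b).

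On $\mathfrak A^m$, $\|\nabla f\|$ is at most $m^C$ times the norm of the coefficients of $f$. This proves (c). In the Newton basis $\prod_i\prod_{j\le\alpha_i}(x_i-a_j)$, the coefficients of a reduced polynomial are divided differences of its values at the points in (d). So (d) implies (c) with $m^{-C}\lambda$ in place of $\lambda$. The converse follows from (7) and (8) with $\omega=I$ and $y=0$. ∎

### Proof of Theorem 2.3

Let $z=\nabla\ell$, and choose $\ell^*\in\mathcal S$ with gradient nearest to $z$. This choice does not depend on $\mu$, and both sides of the claim are affine in $\mu$. We may therefore assume that $\mu$ is $L$-regular. Denote the right-hand side by $\delta^2$. Since $\rho\lesssim1$, we may also assume that $\delta$ is small.

By (4) and Chebyshev's inequality, $|E\ell|\lesssim1$, since otherwise $\delta^2\ge1/2$. Thus $E\ell^{4k}\lesssim1$. We have

$$p(t)^2\le C\min\{1,\operatorname{dist}(t,\mathfrak A)\}(1+t^{2k}),$$

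so Cauchy–Schwarz gives $Ep(\ell)^2\lesssim\delta$.

The polynomial $p(\ell)-\sum_iz_i^kp(x_i)$ is reduced and equals $p(\ell)$ on $\mathfrak A^m$. Its leading tensor is $z^{\otimes k}$ with the diagonal removed. By (7),

$$\|z\|^{2k-2}\big(\|z\|^2-\max_iz_i^2\big)\le\|z\|^{2k}-\sum_iz_i^{2k}\lesssim\delta.$$

Let $i$ attain the maximum. Then $|z_i|\gtrsim1$. By (4), $\ell$ is within $L^C\sqrt\delta$ of some function $z_ix_i+b'$ in $L^2(\mu)$.

Applying (7) to the Lagrange polynomials of $\mathfrak A$ shows that $P(X_i=a)\gtrsim1$ for every letter $a$. Hence each $z_ia+b'$ is within $L^C\sqrt\delta$ of a letter. The resulting map of $\mathfrak A$ into itself is strictly monotone, so it is the identity or the order reversal. Unless $\mathfrak A$ is symmetric, the reversal has distance at least $c$ from all affine maps and is excluded. Therefore $\ell$ is within $L^C\sqrt\delta$ of an element of $\mathcal S$ in $L^2(\mu)$. By (3), this element is $\ell^*$.

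It remains to improve $\sqrt\delta$ to $\delta$. Let $h=\ell-\ell^*$. By (3) and (4), $Eh^4\lesssim(Eh^2)^2$. When $|h|\le c$, we have $\operatorname{dist}(\ell,\mathfrak A)=|h|$. Since $Eh^2$ is small,

$$\delta^2\ge Eh^2-c^{-2}Eh^4\ge\tfrac12Eh^2.$$

Finally, $\rho(\ell,\ell^*)^2\le(1+L^2)Eh^2$ by (3). ∎

### Proof of Lemma 3.1

Regard tensors as $m\times m^{k-1}$ matrices. Let $V_r$ have columns $v_i^{\otimes r}$. The singular values of $V_1$ lie in $[L^{-2},L^2]$. By Schur's inequality, so do those of every $V_r$.

*Refinement.* Let $v$ be a unit vector within a small distance $\delta$ of $\pm v_i$. Let $\Pi_v$ project each of the first two tensor factors onto $v^\perp$. Choose a unit tensor $A\in\hat U$ minimizing $\|\Pi_vA\|$. Since $\|\Pi_vv_i^{\otimes k}\|\le\delta^2$, the minimum is at most $\delta^2+2\epsilon$. Writing the projection of $A$ onto $U$ as $\sum_l\beta_lv_l^{\otimes k}$, we obtain

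$$\Big\|\Pi_v\sum_{l\ne i}\beta_lv_l^{\otimes k}\Big\|\lesssim\delta^2+\epsilon.$$

The projections of the vectors $v_l$, $l\ne i$, onto $v_i^\perp$ have Gram matrix at least $L^{-4}I$. By Schur's inequality, the tensors $\Pi_{v_i}v_l^{\otimes k}$ have Gram matrix at least $L^{-8}I$. As $\|\Pi_v-\Pi_{v_i}\|_{op}\le2\delta$, it follows that $\|(\beta_l)_{l\ne i}\|\lesssim\delta^2+\epsilon$.

The leading left singular vector of $A$ is therefore within $L^C(\delta^2+\epsilon)$ of $\pm v_i$. Repeating this step $\lceil\log_2n\rceil$ times gives error $\lesssim\epsilon$. It remains to find starting points with small error.

Let $\hat A_1,\dots,\hat A_m$ be an orthonormal basis of $\hat U$, and let $A_l$ be their projections onto $U$. Write $A(g)=\sum g_lA_l$, and similarly for other families. Then

$$A(g)=V_1\operatorname{diag}(\Gamma g)V_{k-1}^\top,$$

where $\Gamma$ has singular values in $[L^{-2}/2,L^2]$.

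*(a)* By Schur's inequality,

$$\sum_lA_lA_l^\top=V_1\big[(\Gamma\Gamma^\top)\circ(V_{k-1}^\top V_{k-1})\big]V_1^\top$$

has operator norm at most $L^8$. The same holds for $\sum A_l^\top A_l$. Among all families $(T_l)$ satisfying these two bounds, minimize $\sup_{\|g\|=1}\|T(g)-\hat A(g)\|$ to accuracy $1/n$. This convex program is solvable in polynomial time. Since $(A_l)$ is feasible, the value found is at most $2\epsilon$.

For each $i$ there is then a unit vector $e$ with $\|T(e)-v_i^{\otimes k}\|\le4\epsilon$. Decompose a standard normal vector as $g=te+g'$ with $g'\perp e$. By Jensen's inequality and the Gaussian series bound, $\|T(g')\|_{op}\le2L^4\sqrt{2k\log m}$ with probability at least $1/2$. Independently, for any given $C'$, we have $t\ge L^{C'}\sqrt{\log m}$ with probability at least $m^{-L^C}$.

For $C'$ large, $T(g)/t$ is then within a small operator distance of $v_i^{\otimes k}$. Its leading left singular vector is a valid starting point. With probability at least $1-1/n$, a total of $m^{L^C}\log n$ draws succeeds for all $i$.

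*(b)* For independent standard normal $g,g'$,

$$A(g)A(g')^+=V_1\operatorname{diag}\big((\Gamma g)_i/(\Gamma g')_i\big)V_1^{-1}.$$

With probability at least $0.99$, we have $\|g\|,\|g'\|\le C\sqrt m$, and all denominators and all gaps between the ratios are at least $(Lm)^{-C}$ in absolute value. This follows from Gaussian anticoncentration, conditionally on $g'$ for the gaps, and a union bound. The eigenvectors of $\hat A(g)\hat A(g')^+$ are then within $(Lm)^C\epsilon$ of the $\pm v_i$. They are valid starting points. ∎

### Proof of Theorem 4.1

Take the prior $\omega=(I,0)+\sigma n^{-1/2}G$, where $G$ has independent standard normal entries. Since $E\|G\|_{op}\le2\sqrt M$, we have $\omega\in\Omega_L$ with probability at least $3/4$.

Given $(F,Y)$, the columns of $\omega$ are independent Gaussian vectors with precision $\sigma^{-2}(nI+F^\top F)$. This matrix has trace at most $Cmn/\sigma^2$. By the arithmetic–geometric mean inequality, the posterior density is at most $(Cn/\sigma^2)^{mM/2}$.

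The set $\{\omega:d^2(\hat\omega,\omega)<c\sigma^2M/n\}$ is a union of $2^mm!\le2^{mM}$ balls. Each has volume at most $(2\pi e\,c\sigma^2/n)^{mM/2}$. For sufficiently small $c$, the posterior mass of this set is at most $1/4$. Thus, with probability at least $1/2$, $\omega$ lies in $\Omega_L$ and outside the set. ∎

### Proof of Theorem 4.2

**Step 1: reduction to $M=m$.** Apply Bernstein's inequality to the quadratic forms $h\mapsto h(X_j)^2$ on affine functions, in an $L^2(\mu)$-orthonormal basis. By (3) and expansion around $X$, these forms have norm $\lesssim m$. Hence, with probability at least $1-n^{-2}$,

$$\|Fz+b\mathbf 1\|^2\ge n\|z\|^2/(2L^2)\quad\text{for all }z,b.\tag{9}$$

In particular, $s_m(F\omega)\gtrsim\sqrt n$. Let $P_F$ project onto the column space of $F$. Then

$$Y^\top Y=(F\omega+P_FZ)^\top(F\omega+P_FZ)+Z^\top(I-P_F)Z.$$

By the standard Gaussian norm bounds, with probability at least $1-1/n$ we have $\|P_FZ\|_{op}\lesssim\sqrt{M+\log n}$, and the last term is within $L^C\sqrt{n(M+\log n)}$ of $(n-m)\sigma^2I$. Apply Wedin's bound to $F\omega+P_FZ$ and then Davis–Kahan to the sum. The distance $\vartheta$ between the span of $\hat S$ and the row space of $\omega$ satisfies

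$$\vartheta^2\lesssim(M+\log n)/n.$$

Thus $\omega\hat S\in\Omega_{2L}$ and $\|\omega-\omega\hat S\hat S^\top\|^2\le mL^2\vartheta^2$. Conditionally on the first part, the projected data follow (1) with weights $\omega\hat S$ and white noise. So we may assume $M=m$.

**Step 2: selection.** Condition on the list. Suppose that for each $i$ it contains some $\ell_i$ with $\rho(\ell_i,x_i)\le\epsilon$, and that $\zeta=\epsilon+\eta$ is small. We show that, with probability at least $1-1/n$ and after relabelling,

$$\rho(\hat\ell_i,\ell_i^*)\lesssim\zeta\quad\text{for all }i,\tag{10}$$

where $\ell_i^*\in\mathcal S$ is $x_i$ or its reflection.

For $|v|\le8L^4$, the function $\psi_v(t)$ and its partial derivatives up to order four are bounded by $C$. Also $\partial_v\psi_v=-\psi_v''/2$. Integrating out the noise gives

$$R_s(\ell):=E\hat R_s(\ell)=E\,\psi_{(s-\sigma^2)\|w\|^2}(\ell(X\omega)).$$

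Put $R=R_{\sigma^2}$. Since $1-\operatorname{sinc}t$ is comparable to $\min\{1,t^2\}$, the function $\psi(t)$ lies between $L^{-C}$ and $C$ times $\min\{1,\operatorname{dist}(t,\mathfrak A)^2\}$. In particular, $\psi''\gtrsim1$ on $\mathfrak A$.

By Hoeffding's inequality and a union bound, $|\hat R_s-R_s|\le C_0\eta$ on $\mathcal L\cup\mathcal S$ for all $s\in\mathcal G$. For $\ell\in\mathcal L$ and $\ell^*\in\mathcal S$, write $\rho=\rho(\ell,\ell^*)$. The summands of $\hat R_s(\ell)-\hat R_s(\ell^*)$ are bounded by $C$ and have second moment $\lesssim\rho^2$. By the scalar Bernstein inequality, all these differences are simultaneously within $L^C(\rho\eta+\eta^2)$ of their means.

Let $s=\sigma^2+u$ with $u\ge0$. The function $\psi_v(t)-\psi(t)$ and its $t$-derivative are bounded by $C|v|$, and its $v$-derivative is bounded by $C$. Since $R(\ell^*)=0$, this gives $|R_s(\ell)-R_s(\ell^*)-R(\ell)|\lesssim u\rho$. Consequently,

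$$|\hat R_s(\ell)-\hat R_s(\ell^*)-R(\ell)|\lesssim(u+\eta)\rho+\eta^2.\tag{11}$$

For $v\le0$, $\psi_v$ is a Gaussian smoothing of $\psi\ge0$. So $R_s\ge0$ for $s\le\sigma^2$, and $\hat s>\sigma^2$. On the other hand, $\psi''\gtrsim1$ on $\mathfrak A$ gives $R_s(x_1)\le-L^{-C}u+L^Cu^2$. By (11), $\hat R_s(\ell_1)<-C_0\eta$ for a grid point with $u$ of size $L^C\zeta$. Hence $0<\hat s-\sigma^2\lesssim\zeta$.

Write $\hat R=\hat R_{\hat s}$. For each $\ell\in\mathcal L$, take $\ell^*$ from Theorem 2.3. Then (11) yields

$$\hat R(\ell)\ge\hat R(\ell^*)+L^{-C}\rho(\ell,\ell^*)^2-L^C\zeta^2,\qquad \hat R(\ell_i)\le\hat R(x_i)+L^C\zeta^2.\tag{12}$$

Moreover, $|\hat R|\lesssim\zeta$ on $\mathcal S$. For symmetric alphabets, $\hat R$ takes the same value at $x_i$ and at its reflection.

Suppose the choices made so far satisfy (10) for distinct sources. Since $\|w_i\pm w_l\|\ge\sqrt2/L$ for $i\ne l$, the candidates $\ell_i$ of the unused sources have not been deleted. By (12), the next choice $\hat\ell$ has $\rho(\hat\ell,\ell^*)^2\lesssim\zeta$ for some $\ell^*\in\mathcal S$. This $\ell^*$ belongs to an unused source $i$, since otherwise $\hat\ell$ would have been deleted. Now $\hat R(\hat\ell)\le\hat R(\ell_i)$ and (12) give $\rho(\hat\ell,\ell^*)\lesssim\zeta$. The constants do not depend on the round, so (10) follows.

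The matrix of slopes is thus within $L^C\sqrt m\,\zeta$ of $\omega^{-1}$, up to a signed permutation. Clipping gives a nearest matrix with singular values in $[1/L,L]$, so it at most doubles this distance. Inversion multiplies it by at most $L^2$. Together with Step 1,

$$d^2(\hat\omega,\omega)\lesssim\epsilon^2+\eta^2+\vartheta^2.\tag{13}$$

For the grid list, $\epsilon\lesssim1/n$ and $\eta^2\le Cm\log n/n$. This proves (a). For the algebraic list, $\eta^2\lesssim\log n/n$, and it remains to bound $\epsilon$.

**Step 3: the quadratic forms.** Fix $s\in\mathcal G$ with $|s-\sigma^2|\le1/n$, and put $\epsilon_n^2=m^k\log^{k+1}n/n$. We claim that, with probability at least $1-C/n$,

$$|\hat Q(f)-Q(f)|\lesssim\epsilon_nN(f)\quad\text{for all }f\in\mathcal P.\tag{14}$$

First replace $s$ by $\sigma^2$ and write $\mathcal H=\mathcal H_{\sigma^2}$. For polynomials $f,g$ we have $E\mathcal Hg(y+Z_1)=g(y)$ and

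$$\mathcal H(f^2)=\sum_r\frac{(-\sigma^2)^r}{r!}\|\nabla^r\mathcal Hf\|^2,\qquad E\big(\mathcal Hg(y+Z_1)\big)^2=\sum_r\frac{\sigma^{2r}}{r!}\|\nabla^rg(y)\|^2.$$

To verify these identities, check their bilinear versions on $e^{ya}$ and $e^{yb}$, using $\mathcal He^{ya}=e^{ya-\sigma^2\|a\|^2/2}$, and compare Taylor coefficients.

Thus $\hat Q$ is unbiased for $Q$. It is a linear combination of the averages of the positive semidefinite forms $f\mapsto\|\nabla^r\mathcal Hf(Y_j)\|^2$, $r\le k$. Work in an $N$-orthonormal basis. By the last identity, the means of these forms have norm $\lesssim1$. By (8), the forms themselves have norm $\lesssim(m+\|Z_j\|^2)^k$, which is $\lesssim(m\log n)^k$ after truncation. Bernstein's inequality gives (14) at $\sigma^2$.

Next, $\partial_s\mathcal H_s=-\frac12\mathcal H_s\Delta$, and (8) gives $|\Delta(f^2)(y)|\lesssim(m+\|y\|^2)^kN(f)$. Moving from $\sigma^2$ to $s$ therefore changes $\hat Q(f)$ by $\lesssim\epsilon_n^2N(f)$. This proves (14). Applying (14) to all partial derivatives of $f$ gives $|\hat N(f)-N(f)|\lesssim\epsilon_nN(f)$.

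**Step 4: the algebraic list.** Let $V=\operatorname{span}\{p(x_i):i\le m\}$. Each $f\in\mathcal P$ is the sum of an element of $V$ and a reduced polynomial $g$. By (7),

$$Q(f)=Q(g)\gtrsim N(g)\ge\min_{f'\in V}N(f-f').$$

In an $N$-orthonormal basis, $Q$ therefore has kernel $V$, and its other eigenvalues lie in $[L^{-C},1]$. Apply Davis–Kahan to $\hat N^{-1/2}\hat Q\hat N^{-1/2}$. Since $\|\hat N^{-1/2}-I\|_{op}\lesssim\epsilon_n$, the space $\hat V$ is within $L^C\epsilon_n$ of $V$.

We use the following observation. Suppose $\hat V$ is within $\delta$ of $V$. Suppose $\Lambda$ has norm at most $a$ and is bounded below by $1/a$ on $V$, with $a^2\delta\le1/4$. Projecting between the two spaces shows that $\Lambda$ is bounded below by $1/(2a)$ on $\hat V$. Hence, for $\hat f\in\hat V$ and $f\in V$,

$$\operatorname{dist}(\Lambda\hat V,\Lambda V)\le2a^2\delta,\qquad \|\hat f-f\|\le2a\|\Lambda\hat f-\Lambda f\|+3a^2\delta\|f\|.\tag{15}$$

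For $f=\sum\beta_ip(x_i)$, we have $\Lambda f=\sum\beta_iw_i^{\otimes k}$, so $\|\Lambda f\|\gtrsim\|\beta\|$. Also $N(f)\lesssim\|\beta\|^2$, because $f$ vanishes on $\mathfrak A^m$ and its derivative tensors in $x$ are diagonal. So (15) applies with $a=L^C$ and $\Lambda V=U$.

By Lemma 3.1 and (15), for each $i$ the algorithm finds $v$ and $f$ such that, for some $\kappa=\pm\|w_i\|$,

$$\|v-w_i/\kappa\|\lesssim\epsilon_n,\qquad N\big(f-\kappa^{-k}p(x_i)\big)^{1/2}\lesssim\epsilon_n.$$

Since $p^{(k-1)}(t)=k!(t-\bar a)$, the function $\partial_v^{k-1}f$ is within $L^C\epsilon_n$ of

$$k!\,\kappa^{-k}(v^\top w_i)^{k-1}(x_i-\bar a)$$

in $L^2(\mu)$. The scalar factor has modulus between $L^{-C}$ and $L^C$. Hence one of the functions in item 3 is within $L^C\epsilon_n$ of $x_i$ in $L^2(\mu)$, and by (3) also in $\rho$. Now (13) proves (b).

**Step 5: gradient descent.** For an affine function $h$ with slope $w_h$, write $\|h\|_2^2=Eh(X\omega)^2$. By (3) and expansion around $X\omega$,

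$$\|w_h\|\lesssim\|h\|_2\lesssim\|h\|_\circ\lesssim\sqrt{m\log n}\,\|h\|_2.$$

Put $B_j(h)=h(Y_j)^2+\|w_h\|^2$. Then $EB_j(h)\lesssim\|h\|_2^2$ and $B_j(h)\lesssim(m+\|Z_j\|^2)\|h\|_2^2$. After truncation, also $B_j(h)\lesssim\|h\|_\circ^2$.

Consider the $j$th summand of $\hat R_s$ near $x_i$. By the chain rule, its derivative in directions $h_1,\dots,h_r$, $r\le3$, has modulus $\lesssim\prod_tB_j(h_t)^{1/2}$. The same bound holds after one more differentiation in $s$.

At $s=\sigma^2$ and $\ell=x_i$, the expected gradient is zero. The expected Hessian is $E\psi''(X_i)h(X\omega)^2\gtrsim\|h\|_2^2$. Work in a $\|\cdot\|_2$-orthonormal basis. Apply Bernstein's inequality to the gradients, to the $B_j$, and to the Hessians plus $L^CB_j$, which are positive semidefinite. With probability at least $1-C/n$, for all $i$ and $h$,

$$\|\nabla\hat R_s(x_i)\|\lesssim\sqrt{\frac{m\log n}n},\qquad\nabla^2\hat R_s(x_i)\succeq L^{-C}I,\qquad\frac1n\sum_jB_j(h)\lesssim\|h\|_2^2.$$

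Changing $s$ by $1/n$ preserves these bounds.

By the third derivative bound, the Hessian form changes by $\lesssim r_0\|h\|_2^2$ on $\{\|\ell-x_i\|_\circ\le2r_0\}$. So $\hat R_s$ is $L^{-C}$-strongly convex there with respect to $\|\cdot\|_2$. Under the hypothesis of (c), the candidate from Step 4 is within $L^C\sqrt{m\log n}\,\epsilon_n\le r_0$ of $x_i$ in $\|\cdot\|_\circ$. The ball around it therefore contains $x_i$ and lies in the region of convexity. The minimizer on this ball is within $L^C\sqrt{m\log n/n}$ of $x_i$ in $\|\cdot\|_2$.

In the norm $\|\cdot\|_\circ$, the Hessian has eigenvalues between $L^{-C}/(m\log n)$ and $L^C$. So $n^2$ projected gradient steps of size $1/n$ reach the minimizer to accuracy $1/n$. Now (13) proves (c).

The running times follow from Lemma 3.1, since $M$, $|\mathcal G|$ and $\dim\mathcal P$ are at most $n^C$. ∎

### Proof of Corollary 4.3

Run the procedure on one half of the rows. Apply the functions $\hat\ell_i$ to the projected rows of the other half, and round to the nearest letter.

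By (10) and the assumption on $n$, the quantity $B\rho\sqrt{\log n}$ is small, where $\rho=\rho(\hat\ell_i,\ell_i^*)$. Let $h=\hat\ell_i-\ell_i^*$. For a fresh row, $|h(X)-Eh|\le2B\rho\sqrt{\log n}$ with probability at least $1-2n^{-4}$. By Markov's inequality, $|h(X)|\le2\rho$ with probability at least $3/4$. These two events intersect, which bounds $|Eh|$. Hence $|h(X)|\le6B\rho\sqrt{\log n}$ on the first event.

The noise adds a centered Gaussian variable with standard deviation $\sigma\|\hat w_i\|\le4\sigma/s_m(\omega)$. A union bound over at most $n^2$ entries shows that every rounding returns $\ell_i^*(X)$.

Exchange the halves and repeat. In both runs, the vectors $\hat S\hat w_i$ are within $L^C(\zeta+\vartheta)$ of signed columns of $\omega^+$. Matching nearest vectors up to sign therefore aligns the two outputs.

Finally, by (9), each row of the least squares error is, given $F$, Gaussian with covariance at most $2L^2\sigma^2n^{-1}I_M$. The chi-square tail bound completes the proof. ∎

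### Proof of Theorem 4.4

The main point is the following description of the annihilating operators. Recall $D_w$ from (2).

**Lemma 6.1.** *The kernel of $\Phi_1$ is $\{D_u:\omega u=0\}$. If $M=m$, the kernel of $\Phi_k$ is $\operatorname{span}\{p(D_{w_i}):i\le m\}$. In both cases all nonzero singular values are at least $(LM)^{-C}$.*

*Proof.* Let $\mathcal Kq(y)=Eq(y+Z_1)$, acting on polynomials. It commutes with derivatives, and Gaussian integration by parts gives $\mathcal KD_w\mathcal K^{-1}=yw$. Moreover,

$$E(Pq)(Y_1)=E\big[(\mathcal KP\mathcal K^{-1})(\mathcal Kq)\big](X\omega).$$

Conjugation by $\mathcal K$ replaces each $y_j$ by $y_j+(\Sigma\nabla)_j$, and its inverse does the same with $-\Sigma$. Both preserve $\mathcal W_r$ and have norm at most $(LM)^C$ there. The same bound holds for $\mathcal K^{\pm1}$ on polynomials of degree at most $2k^2$.

Next change coordinates to $(x,x')$, where $x=y\omega^+$ and $x'$ are orthonormal coordinates on the complement of the row space of $\omega$. This also changes norms by at most $(LM)^C$. We may therefore assume that $\Sigma=0$ and $Y_1=(X,0)$.

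Let $P=\sum f_\alpha\partial^\alpha\in\mathcal W_r$ with $r\le k$, and put $\delta=\|\Phi_r(P)\|$. Let $\bar f_\alpha(x)$ be the reduced polynomial that agrees with $f_\alpha$ on the grid $\mathfrak A^m\times\{0\}$. We show by downward induction on $|\alpha|$ that

$$\|\bar f_\alpha\|\le(LM)^C\delta.\tag{16}$$

Let $\tau$ be the polynomial of degree at most $2k-1$ with $\tau=0$ and $\tau'=1$ on $\mathfrak A$. Take the test polynomial

$$q=\bar f_\alpha(x)\prod_{i\le m}\tau(x_i)^{\alpha_i}\prod_{i>m}(x'_{i-m})^{\alpha_i}.$$

Its degree is at most $k+k(2k-1)=2k^2$, and $\|q\|\le C\|\bar f_\alpha\|$. At each grid point, $q$ vanishes to order $\alpha_i$ in the $i$th coordinate. So on the grid, $\partial^\beta q=0$ unless $\beta\ge\alpha$ coordinatewise, and $\partial^\alpha q=\alpha!\,\bar f_\alpha$. Therefore

$$\alpha!\,E\bar f_\alpha^2=E(Pq)-\sum_{\beta\ge\alpha,\ \beta\ne\alpha}E\big[\bar f_\beta\,\partial^\beta q\big].$$

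The sum is empty when $|\alpha|=r$. By the induction hypothesis, the right-hand side is at most $(LM)^C\delta\|\bar f_\alpha\|$. By Proposition 2.2, the left-hand side is at least $(Lm)^{-C}\|\bar f_\alpha\|^2$. This gives (16). The induction has at most $k+1$ levels, so the final exponent depends only on $\mathfrak A$.

Thus $P$ is within $(LM)^C\delta$ of $\sum(f_\alpha-\bar f_\alpha)\partial^\alpha$. For $r=1$, this operator is multiplication by a linear form in $x'$. For $r=k$ and $M=m$, it is multiplication by an element of $\operatorname{span}\{p(x_i)\}$, since $f_\alpha$ is already reduced when $\alpha\ne0$. All such operators lie in the kernel. Undoing the change of coordinates and the conjugation proves the lemma. ∎

We now prove the theorem. Call a quantity *negligible* if it is at most $(LM)^C/\sqrt n$.

The entries of $\hat\Phi_r$ are bounded multiples of sample moments of order at most $2k^2+k$. There are at most $M^C$ such moments, each with variance at most $(LM)^C/n$. By Chebyshev's inequality, all have negligible error with probability at least $0.99$. On this event the same holds for the moments of $YS$, simultaneously for all $S$ with orthonormal columns. This is the only use of the sampling model. It applies equally to a fixed design, with $\mu$ its empirical row distribution.

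Apply Lemma 6.1 and Wedin's bound to $\hat\Phi_1$, and then (15) to the map taking an operator to the slope of $f_0$. The span of $\hat S$ has negligible distance from the row space of $\omega$. As in Step 1 above, it suffices to estimate $\omega\hat S\in\Omega_{2L}$, so assume $M=m$.

By Lemma 6.1 again, $\hat V$ has negligible distance from $V=\operatorname{span}\{p(D_{w_i})\}$. Since $\Lambda p(D_{w_i})=w_i^{\otimes k}$, (15) applies with $a=(LM)^C$. By Lemma 3.1(b), with probability at least $0.99$ the $m$ computed pairs $(v,P)$ have negligible distance from the pairs

$$v=w_i/\kappa,\qquad P=\prod_{a\in\mathfrak A}(D_v-a/\kappa),\qquad\kappa=\pm\|w_i\|,$$

one for each source.

For such an exact pair, put $s=v^\top\Sigma v$. Let $e_1,e_2$ be the first two elementary symmetric functions of the numbers $a/\kappa$. With $t=yv$, we have $D_v^j1=t^j-\binom j2st^{j-2}+\cdots$. Hence

$$c_1=-e_1,\qquad c_2=e_2-\tbinom k2s,\qquad c_3=-ks.$$

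The denominator in (5) is then

$$(k-1)e_1^2-2ke_2=\|w_i\|^{-2}\sum_{a<a'}(a-a')^2,$$

so (5) returns $\pm w_i$. This denominator is $\gtrsim1$ and is a polynomial of bounded degree in $(v,P)$. Therefore the computed $\hat w_i$ have negligible error, and so does the inverse of the matrix they form.

Computing the moments takes time $nM^C$, and all other steps take time $M^C\log n$. ∎

## References

[1] S. Arora, R. Ge, A. Moitra, S. Sachdeva. Provable ICA with unknown Gaussian noise, with implications for Gaussian mixtures and autoencoders. *NIPS*, 2012.

[2] A. Auddy, M. Yuan. Large dimensional independent component analysis: statistical optimality and computational tractability. arXiv:2303.18156.

[3] M. Behr, A. Munk. Identifiability for blind source separation of multiple finite alphabet linear mixtures. *IEEE Trans. Inform. Theory* 63, 2017.

[4] M. Behr, A. Munk. Minimax estimation in linear models with unknown design over finite alphabets. arXiv:1711.04145.

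[5] G. Blanchard, M. Kawanabe, M. Sugiyama, V. Spokoiny, K.-R. Müller. In search of non-Gaussian components of a high-dimensional distribution. *J. Mach. Learn. Res.* 7, 2006.

[6] I. Diakonikolas, D. M. Kane. Small covers for near-zero sets of polynomials and learning latent variable models. arXiv:2012.07774.

[7] E. Friedgut, G. Kalai, A. Naor. Boolean functions whose Fourier transform is concentrated on the first two levels. *Adv. in Appl. Math.* 29, 2002.

[8] O. Grellier, P. Comon. Blind separation of discrete sources. *IEEE Signal Process. Lett.* 5, 1998.

[9] A. Jaffe, R. Weiss, S. Carmi, Y. Kluger, B. Nadler. Learning binary latent variable models: a tensor eigenpair approach. arXiv:1802.09656.

[10] R. Kueng, J. A. Tropp. Binary component decomposition. Part II: the asymmetric case. arXiv:1907.13602.

[11] S. Leurgans, R. Ross, R. Abel. A decomposition for three-way arrays. *SIAM J. Matrix Anal. Appl.* 14, 1993.

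[12] B. G. Lindsay. Moment matrices: applications in mixtures. *Ann. Statist.* 17, 1989.

[13] T. Ma, J. Shi, D. Steurer. Polynomial-time tensor decompositions with sum-of-squares. *FOCS*, 2016.

[14] A. Moitra, G. Valiant. Settling the polynomial learnability of mixtures of Gaussians. *FOCS*, 2010.

[15] T. Schramm, D. Steurer. Fast and robust tensor decomposition with applications to dictionary learning. *COLT*, 2017.

[16] M. Slawski, M. Hein, P. Lutsik. Matrix factorization with binary components. *NIPS*, 2013.

[17] J. A. Tropp. An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* 8, 2015.

[18] A.-J. van der Veen. Analytical method for blind binary signal separation. *IEEE Trans. Signal Process.* 45, 1997.

[19] A.-J. van der Veen. Asymptotic properties of the algebraic constant modulus algorithm. *IEEE Trans. Signal Process.* 49, 2001.

[20] A general approach to polynomial-time truncated learning via low-degree moments. arXiv:2612.08812.
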